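# Confluence of central-firing: a corrected classification and an exact sorting criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Galashin, Hopkins, McConville and Postnikov proved that central-firing is confluent modulo the Weyl group. They conjectured a classification of the cases in which it is confluent from the origin or a fundamental weight. We determine this classification for all root systems. It differs from the conjectured one: central-firing is confluent from the origin in $D_{10},D_{14},D_{18},\dots$, so the failure in $D_6$ is sporadic. We also characterize all weights of type A, and all weights in $\mathbb Z^n$ of type B, from which every firing sequence ends in the dominant chamber. Finally, we disprove a second conjecture of the same authors, on connected dominant weights of type B.

## 1. Introduction

Let $\Phi$ be an irreducible root system with root lattice $Q$, Weyl vector $\rho$ and fundamental weights $\omega_i$, numbered as in [GHMP]. A *central-firing move* replaces a weight $v$ by $v+\alpha$, where $\alpha$ is a positive root orthogonal to $v$. A *run* is a maximal sequence of moves. Central-firing is *confluent from $v$* if all runs from $v$ have the same endpoint. We say that $v$ *sorts* if all runs from $v$ end at a dominant weight.

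The main theorem of [GHMP] says that runs are finite and that the Weyl orbit of the endpoint depends only on the orbit of $v$. In particular, sorting implies confluence. Question 1.3 of [GHMP] asks when the endpoint itself is unique. Their main conjecture (Conjecture 7.1) proposes an answer when $v$ is zero or fundamental.

### Previous results

- Hopkins, McConville and Propp [HMP] proved confluence from $0$ in $A_{2n-1}$ and $B_n$. This gives confluence from $\omega_1,\dots,\omega_{n-1}$ in $B_n$ [GHMP, Corollary 7.7].
- Conjecture 7.1 was verified by computer in rank at most $8$ [GHMP, Proposition 7.5]. Its non-confluence assertions were proved in type A, and for weights in $\rho+Q$ in simply laced types [GHMP, Proposition 7.9 and Corollary 7.4].
- Klivans and Liscio gave a new proof of the sorting theorem of [HMP], and proved confluence from $\omega_n$ and $\omega_{n+1}$ in $A_{2n}$; see [KL1, KL2].
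- Ayyer, Hathcock and Tetali [AHT] and Ayyer and Bényi [AB] characterized sorting in type A for configurations consisting of a full interval and one extra chip.

A further manuscript of Klivans and Liscio [KL3] announces new results on central-firing. I have seen only its abstract and opening. Cases of Theorem 1 that agree with Conjecture 7.1 may overlap with it, and I claim no priority for any such overlap.

### Results

We take $n\ge3$ for $C_n$ and $n\ge4$ for $D_n$.

**Theorem 1.** *Let $\omega$ be zero or a fundamental weight. Central-firing is confluent from $\omega$ if and only if $\omega\notin\rho+Q$, with the following exceptions.*

1. *In $A_n$ it is confluent exactly from $0,\omega_1,\omega_n$ if $n$ is odd, and exactly from $\omega_{n/2},\omega_{n/2+1}$ if $n$ is even.*
2. *In $B_n$ it is confluent from $\omega_n$.*
3. *In $D_6$ it is not confluent from $0$.*
4. *In $G_2$ it is confluent from $\omega_1$ and $\omega_2$.*

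Conjecture 7.1 is this statement with every $D_{4t+2}$, $t\geq1$, in place of $D_6$. Thus the conjecture is **false for every $t\ge2$ and true in all other cases**. This settles all six parts of [GHMP, Problem 7.14]. In rank at most $8$ we quote the verification in [GHMP]. The proofs in higher rank use no computation.

The next two theorems allow arbitrary initial weights. In type $A_{N-1}$, view $v\in\mathbb Z^N$ as a configuration with chip $i$ at position $v_i$. For a finite multiset $C\subset\mathbb Z$, let $\operatorname{st}(C)$ be its stabilization under the *firings* $\{x,x\}\to\{x-1,x+1\}$. We write $C\pm x$ for adding or deleting one copy of $x$, and $C+D$ for a union of multisets. A *hole* of a set is an integer not in it.

For $x\in C$ put $I(C,x)=[a,b]$, where $a\le x\le b$ are the holes of $\operatorname{st}(C-x)$ nearest to $x$. If $x$ is itself a hole, then $a=b=x$.

**Theorem 2.** *Let $v\in\mathbb Z^N$ have multiset of coordinates $C$, and let $\operatorname{st}(C)=\{\mu_1>\dots>\mu_N\}$. Then $v$ sorts in type $A_{N-1}$ if and only if*
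$$\mu_i\in I(C,v_i)\quad\text{for all }i.\tag{1.1}$$
*For dominant $v$, this is also equivalent to confluence from $v$.*

So $N+1$ unlabeled stabilizations answer Question 1.3 for any dominant weight of type A.

A weight $v$ is *connected* if the vectors $u-v$, with $u$ reachable from $v$, span the ambient space. Conjecture 7.8 of [GHMP] asserts confluence from every connected dominant weight of $B_n$.

**Theorem 3.** *A weight $v\in\mathbb Z^n$ sorts in type $B_n$ if and only if $\tilde v=(v_1,\dots,v_n,-v_n,\dots,-v_1)$ satisfies (1.1). For dominant $v$, this is also equivalent to confluence from $v$. Conjecture 7.8 of [GHMP] is false for every $n\ge6$.*

Two ideas in Sections 4 and 5 are borrowed. Colouring chips by a threshold on their labels is the zero-one principle for sorting networks. Combining position bounds with the rigidity of the last moves is the strategy of [KL2].

## 2. Preliminaries

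Binomial coefficients $\binom t2=t(t-1)/2$ are read as polynomials, and $t_+=\max(t,0)$.

### Chip-firing on the line

The stabilization of a multiset, and the number of firings at each position, do not depend on the order of firing [BLS]. A firing never increases the sum of the $j$ smallest entries, and never decreases the sum of the $j$ largest.

We also use a standard fact: *an interval in which every position has fired contains at most one hole of the stabilization.* Indeed, for each edge of the interval, the endpoint whose last firing is later leaves a chip on the other endpoint, and that chip never moves again.

**Lemma 2.1.** *Let $a<b$ be consecutive holes of a finite set $D$, and let $a\le y\le b$. Then*
$$\operatorname{st}(D+y)=(D\cup\{a,b\})\setminus\{a+b-y\}.$$
*If $a<y<b$, the positions that fire are exactly $a+1,\dots,b-1$.*

*Proof.* This is clear for $y\in\{a,b\}$. Otherwise fire each position strictly between $a$ and $b$ once, starting at $y$. The net effect is to move one chip from $a+1$ to $a$ and one from $b-1$ to $b$. If $b-a=2$ we are done, and otherwise we use induction on $b-a$. ∎

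In particular, $k$ chips at $0$ stabilize to $[-\lfloor k/2\rfloor,\lfloor k/2\rfloor]$, with $0$ removed if $k$ is even.

Call a set *tight* if it is an interval with at most one element removed. A tight set is determined by its size and sum. By Lemma 2.1, adding a chip inside or next to the range of a tight set, and stabilizing, gives a tight set.

The *first block* of a set is the maximal interval in it containing its minimum.

**Lemma 2.2.** *Let $C'$ be obtained from $C$ by moving a chip from $y$ to $y+1$. Then $\operatorname{st}(C')$ is obtained from $\operatorname{st}(C)$ by moving one element $z$ to $z+1$. If $y\le z$, then $[y,z]\subseteq\operatorname{st}(C)$. If $y$ lies in the first block of $\operatorname{st}(C)$, then $z$ is the last element of that block.*

*Proof.* Let $a\le y<b$ be consecutive holes of $D=\operatorname{st}(C-y)$. Apply Lemma 2.1 to $D+y$ and $D+(y+1)$. This gives the first two assertions, with $z=a+b-y-1$. The third follows because $z+1$ is a hole of $\operatorname{st}(C)$. ∎

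We call this change of the stabilization a *push at $y$*. Pushes weakly increase every entry of the sorted list. In the notation of the proof,
$$z\in[a,b]\subseteq\operatorname{st}(C)\cup\operatorname{st}(C').\tag{2.1}$$

### Types B, C and D

The positive roots are $e_i\pm e_j$ for $i<j$, together with $e_i$ in type B and $2e_i$ in type C. Chip $i$ has *position* $v_i$. Except in Section 4, its *site* is $|v_i|$.

Give each chip away from the origin the sign of its position, and order signed labels by *strength*:
$$+1\succ+2\succ\dots\succ+n\succ-n\succ\dots\succ-1.$$
Any two chips at a common site $x\ge1$ can be fired together. The stronger goes to site $x+1$ and the weaker to site $x-1$. If chips $i<j$ are fired together at the origin, then $i$ goes to position $1$ and $j$ to position $\pm1$.

By the main theorem of [GHMP], and the symmetry $v_n\mapsto-v_n$ in type D, the final multiset of sites depends only on the initial one. We also use the following result [GHMP, Proposition 4.10 and Lemma 4.11].

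**(U)** *If $\lambda$ is dominant, $\omega$ is zero or minuscule, and $\rho+\omega-\lambda$ is a sum of positive roots, then every run from $\lambda$ ends in the Weyl orbit of $\rho+\omega$.*

A nonnegative integer vector is a sum of positive roots in $B_n$. The same holds in $C_n$ if its sum is even, and in $D_n$ if in addition its last coordinate is $0$.

Write $\operatorname{st}_B$ for the stabilization of a multiset of sites in type B. It is computed by firing at positive sites and moving chips from $0$ to $1$.

**Lemma 2.3.** *Let $E$ be a finite set of positive integers with least positive hole $e$. If $0\le y\le e$, then $\operatorname{st}_B(E+y)=E\cup\{e\}$, and only sites below $e$ fire. If $y\ge e$, then $\operatorname{st}_B(E+y)=\operatorname{st}(E+y)$.*

*Proof.* The case $y\ge e$ follows from Lemma 2.1. A chip at $0$ moves to $1$. If $1\le y<e$, Lemma 2.1 fills $e$, puts a chip at $0$ and leaves a hole at $e-y$. Now use induction on $e$. ∎

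In type D, given $k$, call chips $1,\dots,k$ *red* and the others *blue*. Let $X$ be the multiset of red positions. Every move changes $X$ either by a firing or by moving at most two chips one step to the right. Hence $\operatorname{st}(X)$ changes only by pushes.

If the red chips start in $c+\mathbb Z_{\ge0}$, it follows that $\operatorname{st}(X)$ is always entrywise at least the stabilization of $k$ chips at $c$. So any $r$ red chips satisfy
$$\sum v_i\ \ge\ r\bigl(c-\lfloor k/2\rfloor\bigr)+\binom r2.\tag{2.2}$$
This is a form of the position bound of [HMP].

## 3. The sorting criterion

### Proof of Theorem 2

Stabilize all chips other than $i$, and then finish the run. By Lemma 2.1, chip $i$ ends in $I(C,v_i)$. So (1.1) is necessary.

For a stable configuration, (1.1) says that $v=\mu$. It therefore suffices to show that every move preserves (1.1).

Suppose chips $i<j$ are fired at $x$, giving the multiset $C'$. The intervals of all other chips are unchanged, because this firing is still legal after deleting such a chip. By left-right symmetry, it remains to prove that $\mu_i\in I(C',x+1)$.

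Write $I(C,x)=[a,b]$. Since $a\le\mu_j<\mu_i\le b$, we have $a<x<b$ and $\mu_i\in[a+1,b]$. Put
$$D=\operatorname{st}(C-x),\qquad D'=\operatorname{st}(C'-(x+1)).$$
The multiset $C'-(x+1)$ is obtained from $C-x$ by moving one chip left. By the mirror image of Lemma 2.2, $D'$ is obtained from $D$ by moving one hole one step right. Thus $D'\supseteq[a+2,b-1]$. If $x+1\in D'$, then $I(C',x+1)\supseteq[a+1,b]$, and we are done.

Suppose that $x+1\notin D'$. Then $b=x+1$, and we must show that $\mu_i=x+1$.

In this case, stabilizing $C'-(x+1)$ also stabilizes $C'$. By Lemma 2.1 applied to $D+x$, the position $a+1$ is a hole of $D'$, and all positions in $[a+1,x-1]$ fire in this stabilization. If $x$ fired in it, then so would $x+1$, which ends empty. The interval $[a+1,x+1]$ of fired positions would then contain two holes, which is impossible. Hence $x$ fires exactly once in a stabilization of $C$.

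This firing occurs during the stabilization of $D+x$, so $x$ does not fire during that of $C-x$. It follows that $C$ has exactly two chips at $x$, and that $x+1$ does not fire. Since $x+1\notin D$, position $x+1$ is empty in $C$, and $x+2$ does not fire. In summary, none of $x,x+1,x+2$ fires in a stabilization of $C'$.

Let $h\ne i,j$. Then $v_h\neq x+1$. The interval $I(C',v_h)$ is either $\{v_h\}$, or has a nonempty interior all of whose positions fire. So it does not contain $x+1$, and $\mu_h\ne x+1$. But $x+1\in\operatorname{st}(C)$ and $\mu_j<\mu_i\le x+1$. Therefore $\mu_i=x+1$.

Finally, a dominant weight has a run through dominant weights: always fire the smallest and largest labels at some position. So for dominant weights confluence is equivalent to sorting. ∎

**Corollary 3.1.** *All weights listed in Theorem 1(1) sort.*

*Proof.* The cases $N\le3$ are immediate. Multisets of zeros and ones have tight stabilizations, which gives the following intervals.

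| $N$ | $v$ | $I(C,0)$ | $I(C,1)$ |
|---|---|---|---|
| $2t$ | $0$ | $[-t,t]$ | |
| $2t$ | $(1,0^{2t-1})$ | $[-t,t-1]$ | $[-t,t]$ |
| $2t+1$ | $(1^t,0^{t+1})$ | $[-t,t+1]$ | $[1-t,t+1]$ |

In each row the largest interval contains all the $\mu_i$, so (1.1) holds. The other weights follow by the diagram symmetry. ∎

### Proof of Theorem 3

Each type B move on $v$ is one or two type A moves on $\tilde v$, and stable configurations correspond. So if $\tilde v$ sorts, then $v$ sorts.

Conversely, suppose that $v$ sorts, with endpoint $\mu$. Let $\tilde C$ be the multiset of coordinates of $\tilde v$. Fix $i\le n$ and put $x=|v_i|$. Let $E$ be the type B stabilization of the sites of the other chips, with least positive hole $e$. We have
$$\operatorname{st}(\tilde C-v_i)=\operatorname{st}\bigl((E\cup-E)+(-v_i)\bigr),$$
so Lemma 2.1 computes $I=I(\tilde C,v_i)$. Consider type B runs that first stabilize the chips other than $i$.

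- If $x\ge e$, then $I=\operatorname{sgn}(v_i)[a,b]$, where $a\le x\le b$ are the nearest holes of $E$. Chip $i$ ends in this interval.
- If $0\le v_i<e$, then $I=[x-e,e]$. By Lemma 2.3, chip $i$ ends at a position at most $e$.
- If $-e<v_i<0$, then $I=[-e,e-x]$. Fire at positive sites for as long as possible. Chip $i$ then has a nonpositive position, and the least positive hole is $e-x$. By Lemma 2.3, chip $i$ ends at a position at most $e-x$.

Since chip $i$ ends at $\mu_i>0$, we get $\mu_i\in I$ in every case. By symmetry, $\tilde v$ satisfies (1.1).

A dominant $v$ again has a run through dominant weights. At a positive position fire the smallest and largest labels, and at the origin fire $e_i$ for the smallest label $i$ present.

For the counterexample take $\lambda=(5,3,3,3,3,3)$ in $B_6$. Stabilizing the last five chips in sorted order gives $(5,5,4,3,2,1)$. We can now fire all the simple roots in order, reaching $(6,5,4,3,2,1)$. Hence $\lambda$ is connected. If instead we first stabilize only the last four chips, we get
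$$\begin{aligned}(5,3,5,4,2,1)&\to(6,3,4,4,2,1)\to(6,3,5,3,2,1)\to(6,4,5,2,2,1)\\&\to(6,4,5,3,1,1)\to(6,4,5,3,2,0)\to(6,4,5,3,2,1).\end{aligned}$$
For $n>6$ take $\lambda=(n-1,n-3,\dots,n-3,n-6,n-7,\dots,1)$, with $n-3$ repeated five times. The same two procedures, applied to chips $2,\dots,6$ and to chips $3,\dots,6$, show that $\lambda$ is connected. They end at $(n,n-1,n-2,\dots,1)$ and at $(n,n-2,n-1,n-3,\dots,1)$. ∎

## 4. The spin weights

**Proposition 4.1.** *Central-firing is confluent from $(\frac12,\dots,\frac12)$ in $B_n$ and in $D_n$.*

*Proof.* Only the roots $e_i\pm e_j$ can be fired, so the two processes coincide. In this proof the site of chip $i$ is $|v_i|+\frac12$. Moves at sites $x\ge2$ are as described in Section 2. At site $1$ the stronger chip moves to site $2$, while the weaker stays and changes sign. By (U) in type B, the final sites are $1,\dots,n$.

*Separating the last moves.* Put
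$$W_x=\sum_i\bigl(|v_i|+\tfrac12-x\bigr)_+-\binom{n-x}2\quad(1\le x\le n).$$
Put $s_x=W_x-W_{x+1}$ for $1\le x<n$, and $s_0=1$. Site $x<n$ holds $1+s_{x-1}-s_x$ chips. A move there raises $W_x$ by $1$ and changes no other $W_y$. Initially $W_x\le0$, and finally $W_x=n-x$.

At all times $s_x\le1$ and $W_{x+1}\le\max(W_x,0)$. The first inequality is preserved because a move at $x$ requires $s_x<s_{x-1}$. The second is preserved because $W_x\ge0$ implies $s_x\ge0$, so a move at $x$ then requires $s_{x-1}=1$.

Call a move at $x$ *late* if $W_x\ge0$ before it, and *early* otherwise. Before a late move we have $s_x=0$ and $s_{x-1}=1$. So its chips land on sites with $W\ge0$, and they take part in no later early move. We may therefore perform all early moves first, without changing the endpoint.

After the early moves, all $W_x$ vanish and the sites are $1,1,2,\dots,n-1$. From then on no site holds more than two chips. Distinct available moves thus commute, and the endpoint does not depend on their order.

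*Two conditions.* The configuration after the early moves satisfies:

(a) $v_k\ge\frac32-k$ for all $k$.

(b) There is no $k$ with $2\le k<n$ such that chips $1,\dots,k$ are the chips on sites below $k$ and an even number of them are positive.

Condition (a) is preserved by every move, since a chip moves left only when it shares its position with a smaller label.

For (b), colour chips $1,\dots,k$ red. The least site of a blue chip can increase only when a blue chip there is fired with a negative red chip. By (2.2), negative red chips have site at most $\lfloor k/2\rfloor$. So some blue chip has site at most $\lfloor k/2\rfloor+1$, which is less than $k$ if $k\ge3$. If $k=2$, failure of (b) means $v_1=v_2=\frac12$. Then chip $1$ has never moved, so neither has chip $2$. Thus some blue chip is still at site $1$, a contradiction.

*Induction.* We show that any configuration with sites $1,1,2,\dots,n-1$ satisfying (a) and (b) ends at $(n-\frac12,\dots,\frac32,\pm\frac12)$. This is clear for $n=2$.

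For $n\ge3$, fire the sites $1,2,\dots,n-1$ in order. Chip $1$ is positive, so it is carried to site $n$. The others end on sites $1,1,2,\dots,n-2$. We check (a) and (b) for them, with labels lowered by one.

For (a) we need $v_k\ge\frac52-k$ for $k\geq2$. This is clear for positive chips. A negative chip, other than the one that changed sign, has just moved one step right, so the bound follows from the old condition (a). The chip that changed sign violates the bound only if it is chip $2$ and we began with $v_1=v_2=\frac12$. This is excluded by (b).

For (b), suppose that $3\le k<n$ and that chips $2,\dots,k$ now occupy the sites below $k-1$. Let $h$ be the chip that moved from site $k-1$ to site $k$. Before the sweep, chips $h,2,\dots,k$ occupied the sites below $k$, and $h$ was the strongest of them.

If $h=1$, an odd number of these chips were positive, by (b). After removing chip $1$ and changing one sign, the number is again odd. If $h>k$, then chips $2,\dots,k$ were all negative, and now exactly one is positive. So (b) holds.

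The last sign of the endpoint is determined by its class modulo the root lattice of $D_n$. ∎

## 5. Integral weights of type D

Throughout this section $n\ge9$, and $\varepsilon\in\{0,1\}$ satisfies $\varepsilon\equiv\binom n2+1\pmod2$. Note that $\varepsilon=1$ when $n=9$.

**Theorem 5.1.** *In $D_n$, every run from $\varepsilon e_1$ ends at $\mu=\rho+\omega_1=(n,n-2,n-3,\dots,1,0)$.*

A *state* will mean a weight reachable from $\varepsilon e_1$. The plan is to trace a failure of sorting backwards in time (§5.5) until it produces one of two kinds of state. These are excluded in §5.4, using a monotone quantity constructed in §5.3.

### 5.1. Counting moves

By (U), the final sites are the coordinates of $\mu$. In particular, all moves occur at sites $0,\dots,n-1$. For $0\le x\le n$ put
$$W_x=\sum_i(|v_i|-x)_+-\binom{n-1-x}2.$$
For $0\le x<n$, let $N_x$ be the number of chips at sites greater than $x$, and put
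$$s_x=W_x-W_{x+1}=N_x-(n-2-x).$$
The number $c_x$ of chips at site $x$ is given by
$$c_0=2-s_0,\qquad c_x=1+s_{x-1}-s_x\quad(1\le x<n).\tag{5.1}$$

A move at $x\ge1$ raises $W_x$ by $1$, and a move at $0$ raises $W_0$ by $2$. No other $W_y$ changes. Initially all $W_x\le0$. Finally $W_x=n-x$ for $x<n$. At all times $W_n=-1$ and $W_0\equiv n\pmod 2$.

**Lemma 5.2.** *In every state, for $0\le x<n$:*

(a) *$s_x\le2$, and if $s_x=2$ then $W_x\equiv n+x\pmod2$;*

(b) *$W_{x+1}\le\max(W_x,0)$. In particular, $W_x\ge0$ implies $s_x\ge0$.*

*Proof.* A move at $z\ge1$ requires $s_{z-1}>s_z$, and transfers one unit from $s_{z-1}$ to $s_z$. A move at $0$ requires $s_0\le0$, and raises $s_0$ by $2$.

We first claim that $s_y\le s_x+1$ whenever $x<y$ and $N_y\ge1$. This is vacuous initially, and is preserved by moves at $0$. After a move at $z\geq1$, the new $s_z$ is at most the old $s_{z-1}$, and the new $s_{z-1}$ is at least the old $s_z$. This handles every pair except $(z-1,z)$, for which the claim just says $c_z\ge0$.

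Next, $\sum_{x<n}(s_x-1)_+\le1$. The sum is initially $0$, and moves at positive sites do not increase it. Before a move at $0$ it is $0$, by the claim and because $N_y=0$ implies $s_y\le1$. After that move it is at most $1$.

So $s_x\le2$. If $s_x=2$, the two facts give $s_0=\dots=s_{x-1}=1$, whence $W_x=W_0-x$. This proves (a).

For (b), consider a move at $z\ge1$ with $W_z\ge0$ beforehand. By induction $s_z\ge0$, so $s_{z-1}\ge1$. Thus $W_z\le W_{z-1}$ after the move. ∎

We record a consequence. If $W_x\le0$ and $\ell=n-2-p\ge x$, then $W_\ell\le0$ by (b). Hence any $p$ chips satisfy
$$\sum|v_i|\ \le\ p\ell+\binom{p+1}2=(\ell+1)+\dots+(n-2).\tag{5.2}$$

Now fix $1\le k\le n-1$ and put $m=n-k$. Colour chips $1,\dots,k$ red and the other $m$ blue. Let $X$ be the multiset of red positions and $Z$ the multiset of blue sites. For $x\geq 0$ put
$$r_x=\#\{i\le k: v_i\le x\}.$$
This count includes all negative red chips.

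**Proposition 5.3.** *In a state with $W_m=k$ and $s_m=2$, we have $r_m=0$.*

*Proof of Theorem 5.1 from Proposition 5.3.* We claim that $s_x=2$ just after the last move at site $x$, for $1\le x<n$. This is clear for $x=n-1$.

Suppose it holds for $x+1$. Just before the last move at $x+1$ we have $s_{x+1}=1$ and $W_{x+1}=n-x-2$. Hence $s_x=2$ and $W_x=n-x$. So the last move at $x$ has already occurred. Since $s_x$ has not increased after that move, the claim follows.

By Proposition 5.3, $v_k>m$ just after the last move at site $m$. Therefore the endpoint satisfies $v_k\ge n-k$, for every $k<n$. Its sites are the coordinates of $\mu$, so it equals $\mu$. ∎

### 5.2. Proof of Proposition 5.3 for $k\le3$

By (2.2), red positions are at least $-1$. We show that blue sites never exceed $m$. This suffices, because $s_m=2$ means $N_m=k$.

For $0\le x\le m+1$ put $f_x=\sum_{z\in Z}(z-x)_+-\binom{m-x}2$. We prove that always
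$$f_x\le m-x\quad\text{for all }x.\tag{5.3}$$
The case $x=m$ is what we need.

Inequality (5.3) holds initially. Suppose it fails, and consider the moves up to the first failure. If $z_x$ is the number of blue chips at site $x$, then
$$f_1-f_0=z_0-1,\qquad f_{x-1}-2f_x+f_{x+1}=z_x-1\quad(1\le x\le m).$$
In particular, while (5.3) holds,
$$x\ge1,\quad z_x\ge1,\quad f_x=m-x\quad\Longrightarrow\quad f_{x-1}=m-x+1.\tag{5.4}$$

Let $g$ be the least integer with $g\ge\max_xf_x$ and $g\equiv f_0\pmod2$. Initially $g\le1$.

A move of two blue chips at $x\ge1$ raises $f_x$ by $1$, and beforehand $2f_x<f_{x-1}+f_{x+1}$. A move of two blue chips at $0$ raises $f_0$ by $2$, and beforehand $f_0<f_1$. Neither move violates (5.3) or raises $g$.

Now consider a move of a blue chip with a red chip at position $y$. If $y\ge1$, it lowers $f_0,\dots,f_{y-1}$ by $1$. If $y=0$, it raises $f_0$ by $1$, and beforehand $f_0\le f_1$. If $y=-1$, it raises $f_0$ and $f_1$ by $1$. So the first failure has $y=-1$. Just before it, $g=m$ by (5.4).

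Each such mixed move raises $g$ by at most $1$. *If it raises $g$ from $m-j-1$ to $m-j$, with $j\ge0$, then $y\le j$.* Indeed, suppose $y\ge j+1$. By (5.3) and (5.4), $f_x\le g-1$ for all $x\ge y$. The other $f_x$ drop by $1$, so $g$ decreases.

Since $m\ge6$, the set $\operatorname{st}(X)$ therefore undergoes pushes at positions at most $2$, at most $1$ and at most $0$, in this order. After these, some red chip is at $-1$. Thus $\min\operatorname{st}(X)=-1$ throughout. This is impossible for $k=1$.

For $k=2$, the set $\operatorname{st}(X)$ is entrywise at least $\{-1,1\}$, so $0$ is a hole. By Lemma 2.2, the third push moves the element $-1$, a contradiction.

For $k=3$, the set $\operatorname{st}(X)$ is entrywise at least $\{-1,0,1\}$. After the first push its largest element is at least $2$. After the second, its middle element is at least $1$, by Lemma 2.2. The third push then gives the same contradiction. ∎

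From now on $k\ge4$.

### 5.3. A monotone set

Stabilize the blue chips in type B, place them on the negative half-line, and stabilize them together with the red chips:
$$\Psi=\operatorname{st}\bigl(X+(-\operatorname{st}_BZ)\bigr)=\{\psi_1<\dots<\psi_n\}.$$

**Lemma 5.4.** *A move at site $y$ changes $\Psi$ only by pushes at $y$ or $-y$. If $y>m$, there is at most one push at $y$, and any such push is accompanied by a push at $-y$.*

*Proof.* A move of two blue chips does not change $\operatorname{st}_BZ$. A move of two red chips is either a firing in $X$, or moves chips at $y$ and $-y$ to the right.

For a mixed move, let $E$ be the type B stabilization of the other blue chips. Its least positive hole $e$ is at most $m$. We apply Lemma 2.3.

Suppose the red chip is at $y\ge1$. It moves right, giving a push at $y$, and the blue chip moves to site $y-1$. If $y\le e$, then $\operatorname{st}_BZ$ is unchanged. If $y>e$, we get a further push at $-y$.

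Suppose the red chip is at $-y\le0$. It moves right, and the blue chip moves to site $y+1$. If $y<e$, then $\operatorname{st}_BZ$ is unchanged and we get a push at $-y$. If $y\ge e$, the move is a firing at $-y$ in $X+(-E)+(-y)$, so $\Psi$ is unchanged. ∎

Initially $\Psi$ is the stabilization of $\{-m,\dots,-1,0^{k-1},\varepsilon\}$. It is tight, with sum $\varepsilon-\binom{m+1}2$. For an integer $\ell$ put
$$G_\ell=\sum_{j=1}^n(j-1-\ell-\psi_j)_+.$$
For a tight set, the numbers $j-1-\ell-\psi_j$ are all nonnegative or all nonpositive. This determines the initial value of $G_\ell$. Since pushes do not increase $G_\ell$, every state satisfies
$$G_\ell\le\Bigl(\binom k2-n(\ell-m)-\varepsilon\Bigr)_+.\tag{5.5}$$

Put $\eta_i=-v_i$ for red chips and $\eta_i=|v_i|$ for blue chips. The set $\Psi$ arises from $X+(-Z)$ by firings and moves to the left. So every set $J$ of $j$ chips satisfies
$$\sum_{i\in J}\eta_i\ \le\ -(\psi_1+\dots+\psi_j)\ \le\ j\ell-\binom j2+G_\ell.\tag{5.6}$$

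### 5.4. Two kinds of forbidden state

Define thresholds
$$T_x=k+3+(x-m)_+,\qquad\text{except that }T_0=T_1=k+2\text{ if $m$ is even}.$$
They have the following properties:

- $T_x\ge k+3+x-m$;
- $T_0\equiv n\pmod2$;
- $T_{x+1}-T_x\in\{0,1\}$, and if this difference is $1$ then $T_x\not\equiv n+x\pmod2$.

**Lemma 5.5.** *No state has a site $x$ with $c_x\ge2$, $W_x\in\{-1,0\}$ and $W_x+2r_x\ge T_x$.*

*Proof.* Suppose there is such a site. Put $r=r_x$, $p=k-r$, $\ell=n-2-p=m+r-2$ and $q=\ell-x$. From $T_x\ge k+3+x-m$ we get $q+W_x\ge p+1$.

*Step 1: reduction to boundary cases.* This step does not use $c_x\ge2$. Exactly $p$ red chips have positions greater than $x$. Let $J$ consist of the other chips at sites greater than $x$. By (5.2),
$$\sum_{i\in J}(\eta_i-x)\ge\binom{p+q+1}2+W_x-pq-\binom{p+1}2=\binom{q+1}2+W_x.$$
By (5.6), the left side is at most $\binom q2+G_{\ell-1}$. Hence $G_{\ell-1}\ge q+W_x\ge p+1$, and (5.5) gives
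$$k-r+1\le\binom k2-n(r-3)-\varepsilon.\tag{5.7}$$
This inequality gets stronger as $r$ increases. Also $2r\ge T_x\ge k+2$.

Suppose $k$ is even. If $r\ge k/2+2$, then (5.7) gives $m(k-2)\le2$, which is impossible. So $r=k/2+1$. This forces $m$ even, $W_x=0$ and $x\le1$.

Suppose $k$ is odd. Then $r\ge(k+3)/2$, and (5.7) gives $(m-1)(k-3)+2\varepsilon\le4$. If $m\ge2$, the left side is at least $n-5+2\varepsilon\ge5$. So $m=1$. Now (5.7) forces $r=(k+3)/2$, and hence $W_x=0$ and $x\le1$.

In both remaining cases $n$ is even, so $n\ge10$.

*Step 2: reduction to $m\le2$.* We first arrange that $W_0=W_1=0$. If $x=0$, this follows from $c_0\ge2$ and Lemma 5.2(b).

If $x=1$, then $c_1\ge2$ gives $s_0\ge1$, so $s_0=W_0=2$ by parity. Thus there has been no move at site $1$ since the last move at the origin. The two chips of that move have not moved again, so we may omit it. This gives a state with $W_0=W_1=0$ and the same $r_1$.

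Step 1, applied at site $1$, shows that $r_1=r$ in either case. By (5.1), $c_1\le1$. Let $J$ now consist of all chips except the $p$ red chips at positions at least $2$. Then $|J|=\ell+2$. By (5.2), the sites of these chips have sum at least $\binom{\ell+1}2$. At most one of them is a positive red chip, and it is at site $1$. Therefore
$$\sum_{i\in J}\eta_i\ge\binom{\ell+1}2-2.\tag{5.8}$$
By (5.6), the left side is at most $\binom\ell2-3+G_{\ell-1}$. Thus $G_{\ell-1}\ge\ell+1$.

For even $m$, comparison with (5.5) gives $(m-2)(k-2)\le4$. As $n\ge10$, this forces $m=2$.

*Step 3: the cases $m=1,2$.* In both cases $n=2\ell$, $p=\ell-2$ and $\ell\ge5$. Initially $\Psi=[-\ell,\ell]\setminus\{h\}$, where $h=\binom{m+1}2-\varepsilon\le3$.

By (5.6) and (5.8), the present value of $\psi_1+\dots+\psi_{\ell+2}$ exceeds $(-\ell)+\dots+0+1$ by at most $1$. Hence, now and at all earlier times,
$$\{\psi_1,\dots,\psi_{\ell+1}\}=[-\ell,0],\qquad\psi_{\ell+2}\le2.$$
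By Lemma 2.2, every push at a negative position has shortened the first block of $\Psi$. Since $h\le3$, there have been at most two such pushes.

On the other hand, $G_\ell=0$. By (5.6), the chips of $J$ contribute at most $\binom\ell2$ to $\sum_i(|v_i|-1)_+=\binom{n-2}2$. So the other $p$ chips have positions summing to at least $(\ell+1)+\dots+(\ell+p)$. The same then holds for the $p$ largest elements of $\Psi$, and
$$\sum_{i=1}^p\bigl(\psi_{\ell+2+i}-(i+3)\bigr)\ge p(\ell-3)\ge6.$$

Initially $\psi_{\ell+2+i}\le i+2$. So at least six pushes have moved some $\psi_{\ell+2+i}$ from a value $z\ge i+3$. At such a moment $[3,z]\not\subseteq\Psi$, because $\psi_{\ell+2}\le2$. By Lemma 2.2, the push was at a position $y\ge4>m$. By Lemma 5.4, there have been at least six pushes at negative positions, a contradiction. ∎

**Lemma 5.6.** *No state has two blue chips at the origin, $W_0\ge-1$, $r_0\ge1$ and $W_0+2r_0\ge k$.*

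*Proof.* Suppose there is such a state. Put $y=W_0$ and $r=r_0$, and let $S$ be the set of red chips with nonpositive position. By (2.2), at all times
$$\sum_{i\in S}(-v_i)\le r\lfloor k/2\rfloor-\binom r2.\tag{5.9}$$

*Step 1: $y\ne-1$.* If $y=-1$, apply (5.2) to the $n-2-r$ chips other than $S$ and the two blue chips. It gives $\sum_S(-v_i)\ge\binom{r+1}2-1$. But $\lfloor k/2\rfloor\le r-1$ and $r\ge3$, which contradicts (5.9).

*Step 2: $y=0$ and $k=2r$.* We now have $y\geq0$, so $s_0=0$ and $c_0=2$. Also $y\le n-2$, since a move at $0$ is available. We claim that for each $0\le x\le y$ there was a time at which:

- $W_x=W_{x+1}=y-x$;
- all chips of $S$ had positions less than $-x$;
- no red chip was at position $-x$.

For $x=0$ take the present time. Given such a time for some $x<y$, consider the last preceding move at site $x+1$. Just after it, $W_{x+1}=y-x\ge1$, so already $W_x=y-x$ by Lemma 5.2(b). Thus no move at $x$ or $x+1$ occurred in between.

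Just before this move we had $s_x=1$ and $W_{x+1}=y-x-1\ge0$. Hence $s_{x+1}=0$ and $c_{x+1}=2$. The weaker of the two fired chips went to site $x$ and stayed there, so it was not a negative red chip. Therefore neither was the stronger one. No chip crossed between sites $x$ and $x+1$ afterwards, so the chips of $S$ had positions less than $-(x+1)$. This proves the claim for $x+1$.

At the time obtained for $x=y$, there are $n-2-y$ chips beyond site $y$, and their sites sum to $(y+1)+\dots+(n-2)$. Applying (5.2) to those not in $S$ gives
$$\sum_{i\in S}(-v_i)\ge ry+\binom{r+1}2.$$
With (5.9) this gives $y+r\le\lfloor k/2\rfloor$. Since $y+2r\ge k$, we conclude that $y=0$, that $k=2r$, and that equality holds in (5.9) in the present state.

*Step 3: the equality case.* The $r$ smallest elements of $\operatorname{st}(X)$ are now $-r,\dots,-1$. By monotonicity they have never moved, and $0$ has always been a hole. In particular $\varepsilon=0$.

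Let $Y$ be the set of positive elements of $\operatorname{st}(X)$. Regard $Y+Z$ as a multiset of sites for $D_{n-r}$. We claim that its type D stabilization has never changed. This is clear for firings within $X$ and for moves of two blue chips.

Any other move pushes a red chip from some position $t$ to $t+1$. Let $a\le t<b$ be consecutive holes of $D=\operatorname{st}(X-t)$. By (2.1), $[a,b]$ avoids $0$ and contains the element that moves, which is positive. So $1\le a\le t$. This rules out roots $e_i+e_j$ with both chips red, since one of their two pushes is at a nonpositive position. Hence the partner is a blue chip at site $t$.

Let $D_+$ be the positive part of $D$, and let primes denote values after the move. By firings at positive sites, $D_++t$ stabilizes to $Y$ and $D_++(t+1)$ stabilizes to $Y'$. Also
$$D_++t+Z\ \longrightarrow\ D_++(t+1)+Z'$$
is a legal move. This proves the claim.

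Initially $Y+Z=\{r,\dots,1,0^m\}$. By (U), it stabilizes to the sites of $\rho$ or of $\rho+\omega_1$ in $D_{n-r}$. Moves do not decrease the sum of the sites, so the sum of $Y+Z$ is always at most $\binom{n-r}2+1$.

In the present state, that sum is
$$\binom{n-1}2-\binom{r+1}2=\binom{n-r}2+(r-1)(n-r-2)-1.$$
Since $2\le r\le(n-2)/2$ and $n\ge9$, we have $(r-1)(n-r-2)\ge4$. This is a contradiction. ∎

### 5.5. Proof of Proposition 5.3 for $k\ge4$

Let $\sigma_x=1$ if $s_x=2$, and $\sigma_x=0$ otherwise. Put
$$H_x=W_x+2r_x+\sigma_x.$$
Call a site $x<n$ *bad* if
$$W_x\ge1,\qquad r_x+\sigma_x\ge2,\qquad H_x\ge T_x.$$
A counterexample to Proposition 5.3 makes site $m$ bad. We show that no site is ever bad.

Initially none is. Consider the first move after which some site $x$ is bad. Primes denote values after this move, and unprimed symbols denote values before it. Only moves at $x$ and $x+1$ affect $W_x$, $s_x$ or $r_x$, so the move is at one of these sites.

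If $z$ is the site of the move, then the conditions
$$W_z\ge-1,\qquad r_z\ge2,\qquad W_z+2r_z\ge T_z\tag{5.10}$$
cannot all hold. For $W_z\ge1$ they would make $z$ bad already, and for $W_z\le0$ they contradict Lemma 5.5.

**Case 1: the move is at $x+1$.** Then $W'_x=W_x$ and $\sigma'_x=0$. Since $x$ was not bad, $r_x$ has increased. So both fired chips are positive and red, and $r_{x+1}\ge r_x+2=r'_x+1$. Thus $W_{x+1}=W_x-s_x\ge-1$ and
$$W_{x+1}+2r_{x+1}\ge H'_x+2-s_x.$$
If $s_x\le1$, the right side is at least $T_x+1\ge T_{x+1}$. If $s_x=2$, then $H'_x\equiv n+x\pmod 2$ by Lemma 5.2(a). So $H'_x\ge T_{x+1}$, by the parity property of the thresholds. Either way (5.10) holds, a contradiction.

**Case 2: the move is at $x\ge1$.** Then $W_x\ge0$, so $s_x\in\{0,1\}$ and $\sigma'_x=s_x$.

Suppose the stronger fired chip is positive and red. Then $r_x=r'_x+1\ge2$ and $W_x+2r_x\ge H'_x$. So (5.10) holds, a contradiction.

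Otherwise neither fired chip is positive and red, and $r_x=r'_x$. Since $s_{x-1}>s_x$, we have $s_{x-1}=1+\sigma_{x-1}$. The number of positive red chips at site $x$ is at most $c_x-2=\sigma_{x-1}-\sigma'_x$. Therefore
$$r_{x-1}+\sigma_{x-1}\ge r'_x+\sigma'_x,\qquad W_{x-1}-\sigma_{x-1}=W'_x.$$
These give $H_{x-1}\ge H'_x\ge T_{x-1}$. So $x-1$ was already bad, a contradiction.

**Case 3: the move is at $x=0$.** Then $W_0=W'_0-2\ge-1$ and $r'_0\ge1$. Since $W'_0\equiv T_0\pmod2$, we have $W'_0+2r'_0\ge T_0$.

If a red chip is fired, then $r_0\ge r'_0+1$, and (5.10) holds. If both fired chips are blue, then $r_0=r'_0\geq1$ and $W_0+2r_0\ge T_0-2\ge k$, contrary to Lemma 5.6.

This proves Proposition 5.3, and with it Theorem 5.1. ∎

## 6. Proof of Theorem 1

In rank at most $8$, Theorem 1 coincides with Conjecture 7.1 of [GHMP] and holds by their Proposition 7.5. So let the rank be $n\ge9$.

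**Type A.** Confluence in the listed cases is Corollary 3.1. Non-confluence in the other cases is [GHMP, Proposition 7.9].

**Type B.** The weight $\omega_n$ is covered by Proposition 4.1. The other weights are covered by [HMP] and [GHMP, Corollary 7.7].

**Type D.** Non-confluence for weights in $\rho+Q$ is [GHMP, Corollary 7.4]. Proposition 4.1 and the diagram symmetry cover $\omega_{n-1}$ and $\omega_n$.

A vector $(1^i,0^{n-i})$ lies outside $\rho+Q$ exactly when $i\equiv\varepsilon\pmod2$. It is then reachable from $\varepsilon e_1$ by firing $e_{\varepsilon+1}+e_{\varepsilon+2}$, $e_{\varepsilon+3}+e_{\varepsilon+4}$, and so on. By Theorem 5.1 it sorts.

**Type C.** Let $\omega=(1^i,0^{n-i})$, with $0\le i\le n$. We use folding, as in [GHMP, Proposition 7.10]. Appending a zero coordinate turns a $C_n$ run into a $D_{n+1}$ run: replace the firing of $2e_j$ by the firings of $e_j-e_{n+1}$ and $e_j+e_{n+1}$. If $\omega\notin\rho+Q$, then $(\omega,0)$ is one of the vectors just shown to sort in $D_{n+1}$. So $\omega$ sorts.

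Suppose that $\omega\in\rho+Q$. By (U), the final sites are $1,\dots,n$. Choose a run that fires a root $2e_j$ whenever some chip is at the origin.

The last move of this run is not of the form $2e_j$. If it were, the preceding state would have sites $0,1,3,\dots,n$. That state is not $\omega$, so it arose from a move $2e_h$ or from a move at site $1$. Both kinds of move put a chip on site $2$, which is a contradiction.

Hence the last move fires two chips at a site $x$ with $2\le x\le n-1$, and three chips were present there. Any two of the three can be fired. Each choice gives a stable weight in which the remaining chip is at site $x$. So central-firing is not confluent from $\omega$. ∎
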